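\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\calD{\mathcal D}
\def\calE{\mathcal E}
\def\lt{\mathrm{lt}}
\def\ini{\mathrm{in}}

\begin{document}

\title[The degree of a $q$-holonomic sequence: a short proof]{A short proof
that the degree of a $q$-holonomic sequence is a quadratic quasi-polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis showed that, for large $n$, the degree of the $n$th term of a
$q$-holonomic sequence is a quadratic quasi-polynomial, and that the leading
terms obey a linear recursion with constant coefficients. We give a short
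proof which neither factors nor solves the $q$-difference equation. A walk
on the indices produces a quadratic lower bound for the degree that is
attained infinitely often. Transitivity of integral dependence produces a
non-degenerate recursion on each residue class of a fixed modulus. The
Skolem--Mahler--Lech theorem then shows that the bound for each class is
attained at all large indices of that class. The proof works over any field
of characteristic zero and gives an explicit period.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{History}

Finite multiple sums of proper $q$-hypergeometric terms are $q$-holonomic
\cite{WZ}, and so is the colored Jones polynomial of a knot \cite{GL}.
Garoufalidis \cite{Ga1} found that the degree of every $q$-holonomic sequence
is eventually a quadratic quasi-polynomial, a fact which underlies his Slope
Conjecture \cite{Ga2}. Quadratic estimates for the degree were known earlier
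from the ultrametric $q$-Gevrey theory of B\'ezivin and Boutabaa \cite{BB}
and of Di Vizio \cite{DV}.

The proof in \cite{Ga1} is the only earlier one known to us. It factors the
recursion operator by two Hensel lifting arguments adapted from differential
Galois theory, one for slopes and one for eigenvalues. It then constructs a
basis of WKB series solutions, and applies the Skolem--Mahler--Lech theorem
repeatedly to the coefficients of a linear combination of them. We replace
the factorization and the WKB basis by two elementary statements,
Theorems \ref{thm.touch} and \ref{thm.elim}, both proved in full below.

\subsection{The degree and the leading term}

Let $k$ be a field of characteristic zero, and let
$K=\bigcup_{r\geq1}\overline{k}((q^{1/r}))$ be the field of Puiseux series,
which is algebraically closed \cite[Ch.~IV]{Wa}. If the lowest term of a
nonzero $a\in K$ is $cq^s$, then $\delta(a)=s$ is the {\em degree} of $a$ and
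$\lt(a)=c$ is its {\em leading term}. We set $\delta(0)=\infty$ and
$\lt(0)=0$.

We call a sequence $f=(f_n)_{n\geq0}$ in $k((q))$ {\em $q$-holonomic} if
there are polynomials $a_0,\dots,a_d\in k[q][M]$, not all zero, with
\begin{equation}
\label{eq.rec}
\sum_{i=0}^d a_i(q^n)\,f_{n+i}=0 \qquad (n\geq0).
\end{equation}

\begin{theorem}
\label{thm.main}
Let $f$ be a $q$-holonomic sequence.
\begin{itemize}
\item[(a)]
There is an integer $p\geq1$ such that, on each residue class modulo $p$,
either $f_n=0$ for all large $n$, or $\delta(f_n)$ is given for all large $n$
by a polynomial in $\BQ[n]$ of degree at most $2$.
\item[(b)]
For large $n$, the sequence $\lt(f_n)$ satisfies a linear recursion with
constant coefficients in $k$.
\end{itemize}
\end{theorem}

For $k=\BQ$ and $f_n\in\BQ(q)$ this is \cite[Thm.~1.1]{Ga1}. The first
alternative in (a), implicit there, accounts for sequences such as
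$1+(-1)^n$.

\begin{remark}
Besides Puiseux's theorem and basic algebra, we use only the
Skolem--Mahler--Lech theorem, as does \cite{Ga1}. The latter is a special
case of Theorem \ref{thm.main}, so every proof has to use it or reprove it.
Indeed, if $c_n\in k$ satisfies a linear recursion with constant
coefficients, then $c_n+q$ is $q$-holonomic, and its degree is $1$ if $c_n=0$
and $0$ otherwise.
\end{remark}

\subsection{The leading roots of a $q$-difference operator}

For $s\in\BQ$, let $L$ and $M^s$ act on $K$-valued sequences by
$(Lf)_n=f_{n+1}$ and $(M^sf)_n=q^{sn}f_n$. Let $\calD$ be the $K$-algebra
with basis $M^sL^i$ ($s\in\BQ$, $i\in\BN$) and relations $M^sM^t=M^{s+t}$
and $LM^s=q^sM^sL$. Equation \eqref{eq.rec} says that $Pf=0$ for a nonzero
$P\in\calD$.

Every nonzero $P\in\calD$ is uniquely a finite sum
\begin{equation}
\label{eq.ini}
P=\sum_{s\geq s_0}M^s\chi_s(L),\qquad \chi_s\in K[L],\quad \chi_{s_0}\neq0.
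\end{equation}
We call $\ini(P)=\chi_{s_0}$ the {\em initial polynomial} of $P$, and
$$
\Lambda(P)=\{\lt(\lambda)\mid \lambda\in K \text{ is a root of } \ini(P)\}
\subset\overline{k}
$$
the set of {\em leading roots} of $P$.

\subsection{Two auxiliary theorems}

The first result supplies a candidate for the degree.

\begin{theorem}
\label{thm.touch}
Let $f$ be a sequence in $k((q))$ which is not eventually zero and is
annihilated by a nonzero element of $\calD$. There is a polynomial
$h\in\BQ[n]$ of degree at most $2$ such that $\delta(f_n)\geq h(n)$ for all
large $n$, with equality for infinitely many $n$.
\end{theorem}

The second result restricts a recursion to residue classes while keeping
track of its leading roots.

\begin{theorem}
\label{thm.elim}
For every nonzero $P\in\calD$ and every integer $p\geq1$ there is
$U\in\calD$ such that
\begin{equation}
\label{eq.elim}
UP=\prod_{j=1}^e(L^p-\lambda_j^p)+\sum_{s>0}M^s\beta_s(L^p),
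\end{equation}
where $e\geq0$, the $\beta_s$ are polynomials over $K$, and each
$\lambda_j\in K$ satisfies $\lt(\lambda_j)\in\Lambda(P)$.
\end{theorem}

\begin{remark}
The closest antecedent of Theorem \ref{thm.touch} is the theorem of \cite{BB}
on the exact $q$-Gevrey order of a power series solution, restated in
\cite[Sec.~1.1]{DV}. It describes the lower envelope of the valuations of the
coefficients up to $O(n)$. Our proof uses the recursion only through the
tropical equation of \cite[Sec.~4.6]{Ga1}, where a direct study of that
equation was proposed. Grigoriev \cite{Gr} has studied the dimension of the
solution sets of such equations.

As for Theorem \ref{thm.elim}, the existence of some left multiple of $P$
involving only $L^p$ is standard; see \cite{GK} for the analogue with $M^p$.
What matters here is the information on the roots. Up to powers of $q$, the
roots of initial polynomials are the classical exponents of a $q$-difference
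equation \cite{Sau}. Our argument is the textbook proof that integral
dependence is transitive, carried out in a skew ring. Similar finiteness
arguments are familiar for holonomic $D$-modules, whose $q$-analogues are
treated in \cite{Sab}. Finally, splitting a recurrent sequence into
non-degenerate subsequences is a classical device \cite{EPSW}.
\end{remark}

\subsection{An example}

The operator $P=L^2-ML-1$ annihilates the sequence which begins
$$
f_0=1,\quad f_1=0,\quad f_2=1,\quad f_3=q,\quad f_4=1+q^3,\quad
f_5=q+q^3+q^6.
$$
Theorem \ref{thm.touch} holds with $h=0$, but equality fails at every odd
$n$. The constant terms $1,0,1,0,\dots$ can vanish infinitely often because
the ratio of the two leading roots $\pm1$ is a root of unity. For $p=2$,
Theorem \ref{thm.elim} is illustrated by the identity
$$
(L^2+q^2ML-q^2)\,P=(L^2-1)(L^2-q^2)-q^3M^2L^2 .
$$
A new root $q$ has appeared, but its leading term is not new. On the odd
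indices Theorem \ref{thm.touch} holds with $h=1$, and the identity shows that
the constant terms $c_n$ of $q^{-1}f_n$ satisfy $c_{n+4}=c_{n+2}$ for large
odd $n$. Being nonzero infinitely often, they are nonzero from some point on.
Hence $\delta(f_n)=1$ for all large odd $n$.

\subsection{Plan of the paper}

Theorems \ref{thm.touch} and \ref{thm.elim} are proved independently in
Sections \ref{sec.touch} and \ref{sec.elim}. Section \ref{sec.main} deduces
Theorem \ref{thm.main} by the argument of the example. Section
\ref{sec.compl} contains two comments which are not needed for the proofs.

\section{Proof of Theorem \ref{thm.touch}}
\label{sec.touch}

\subsection{Dominant indices}

Write the operator which annihilates $f$ as
\begin{equation}
\label{eq.P}
P=\sum_{i\in I}a_i(M)L^i,\qquad
a_i(M)=\alpha_iM^{m_i}+(\text{higher powers of }M),\quad \alpha_i\in K^*.
\end{equation}
For large $n$ we have
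\begin{equation}
\label{eq.ell}
\delta(a_i(q^n))=\ell_i(n):=m_in+\delta(\alpha_i).
\end{equation}
Since $f$ is not eventually zero, $I$ has at least two elements.

Order $\BQ[n]$ totally by comparing values at large $n$. For $h$ in
$H=\{\gamma n^2+\eta n\mid\gamma,\eta\in\BQ\}$, put
$$
T_i^h(n)=\ell_i(n)+h(n+i),
$$
and call $i\in I$ {\em dominant for $h$} if $T_i^h\leq T_j^h$ for all
$j\in I$. For $i>j$, the map
$$
h\longmapsto T_i^h-T_j^h
=\ell_i-\ell_j+(i-j)\bigl(2\gamma n+\eta+\gamma(i+j)\bigr)
$$
is an increasing bijection from $H$ onto the polynomials of degree at most
$1$. Let $h_{ij}$ be its unique zero, and let $H_0$ be the finite set of all
$h_{ij}$. We call $i$ {\em active} if it is dominant for some element of
$H_0$. For example, $\max I$ is dominant for $\min H_0$, so it is active.

\begin{lemma}
\label{lem.tie}
If $i\neq\min I$ is active, then there is $h\in H_0$ for which both $i$ and
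some smaller index are dominant.
\end{lemma}

\begin{proof}
Take $h=\min_{j<i}h_{ij}$. Then $T_i^h\leq T_j^h$ for all $j<i$, with
equality for at least one such $j$. If $i$ is dominant for $h'$, then
$h'\leq h$, and so $T_j^h-T_i^h\geq T_j^{h'}-T_i^{h'}\geq0$ for all $j>i$.
\end{proof}

\subsection{Walks}

Fix $N\geq\max I$ so large that, for all $n\geq N-\max I$, Equation
\eqref{eq.ell} holds and each difference $T_i^h(n)-T_j^h(n)$ with $h\in H_0$
has its eventual sign. Put $x(t)=\delta(f_t)$.

Let $i\in I$, let $t\geq N$ satisfy $f_t\neq0$, and put $n=t-i$. In the
vanishing sum $\sum_j a_j(q^n)f_{n+j}$, the $i$th term cannot be the only one
of lowest degree. So there is $j\in I\setminus\{i\}$ with
\begin{equation}
\label{eq.step}
\ell_j(n)+x(n+j)\leq\ell_i(n)+x(n+i).
\end{equation}
We call the move from $t$ to $t'=n+j$ an {\em $i$-step}. Note that
$f_{t'}\neq0$. An {\em $i$-walk} is a succession of $i$-steps which stops if
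and only if it reaches a position below $N$. If $i$ is dominant for
$h\in H_0$, then subtracting $T_j^h(n)\geq T_i^h(n)$ from \eqref{eq.step}
gives
\begin{equation}
\label{eq.mono}
(x-h)(t')\leq(x-h)(t),\qquad
\text{strictly if $j$ is not dominant for $h$.}
\end{equation}

For $i=\max I$ every step goes to the left, so every walk is finite. For
$i=\min I$ every step goes to the right, so there is an infinite walk. Let
$i$ be the smallest active index for which all $i$-walks are finite. Then
$i\neq\min I$. Take $h$ as in Lemma \ref{lem.tie}, and let $i'<i$ be the
smallest index which is dominant for $h$.

From every $t\geq N$ with $f_t\neq0$, an $i$-walk leads to a position below
$N$. By \eqref{eq.mono}, $x-h$ is therefore bounded below by its minimum on
$\{0,\dots,N-1\}$.

On the other hand, $i'$ is active, so by the choice of $i$ there is an
infinite $i'$-walk. By \eqref{eq.mono}, $x-h$ never increases along it. It
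drops at every step to the left, since such a step uses an index $j<i'$. A
return to an earlier position would require a step to the left, so the
positions of the walk are distinct. Thus $x-h$ is bounded above on an
infinite set.

It follows that $\theta=\liminf_{n}(x-h)(n)$ is finite. The finite values of
$x-h$ lie in $\frac1r\BZ$ for some integer $r\geq1$. Hence $\theta\in\BQ$,
and $(x-h)(n)\geq\theta$ for all large $n$, with equality infinitely often.
The polynomial $h+\theta$ is the one required. \qed

\section{Proof of Theorem \ref{thm.elim}}
\label{sec.elim}

Let $S$ be the set of all products $c\prod_{j=1}^e(L^p-\lambda_j^p)$ with
$c\in K^*$, $e\geq0$ and $\lt(\lambda_j)\in\Lambda(P)$. Consider the
commutative rings
$$
A=S^{-1}K[L^p]\ \subset\ B=S^{-1}K[L].
$$
The ring $A$ is Noetherian, and $B$ is spanned over $A$ by
$1,L,\dots,L^{p-1}$. The polynomial $\ini(P)$ splits over $K$, so it divides
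an element of $S$ and is a unit of $B$. Since
$\lt(q^{-s}\lambda)=\lt(\lambda)$, each substitution $L\mapsto q^sL$
preserves $S$, $A$ and $B$. Hence $\calD$ is a subring of
$$
\calE=\bigoplus_{s\in\BQ}BM^s,\qquad M^s\,b(L)=b(q^{-s}L)\,M^s .
$$

By \eqref{eq.ini}, the element $\ini(P)^{-1}M^{-s_0}P$ of $\calE$ equals $1$
plus terms involving positive integer powers of $M^{1/r}$, for some integer
$r\geq1$. Put $w=M^{-1/r}$. Multiplying on the left by a power of $w$, we
find
$$
w^m+b_1w^{m-1}+\dots+b_m\in\calE P,\qquad b_i\in B.
$$
Let $v_j$ be the class of $w^j$ in the left module $\calE/\calE P$.
Multiplying the last relation on the left by $1,w,w^2,\dots$ shows
inductively that all $v_j$ with $j\geq0$ lie in $Bv_0+\dots+Bv_{m-1}$. This
is a finitely generated $A$-module, so its increasing chain of submodules
$Av_0+\dots+Av_j$ stabilizes. Thus, for some $N$,
$$
w^N+e_1w^{N-1}+\dots+e_N\in\calE P,\qquad e_i\in A.
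$$
Multiplying on the left by $w^{-N}$, we obtain $V\in\calE$ with
$$
VP=1+\sum_{s>0}e'_sM^s,\qquad e'_s\in A .
$$
Let $\psi\in S$ be a monic common denominator of the $e'_s$ and of the
coefficients of $V$. Then $U=\psi V$ lies in $\calD$, and
$UP=\psi+\sum_{s>0}(\psi e'_s)M^s$. Moving each $M^s$ to the left gives
\eqref{eq.elim}. \qed

\section{Proof of Theorem \ref{thm.main}}
\label{sec.main}

\subsection{Generalized power sums}

A {\em generalized power sum} is a sequence $u_m=\sum_jR_j(m)\rho_j^m$, where
the sum is finite, the {\em roots} $\rho_j\in\overline{k}^*$ are distinct,
and the $R_j$ are polynomials over $\overline{k}$. It vanishes for all $m$
only if all $R_j$ are zero. Every solution of $\prod_j(L-\rho_j)u=0$, with
nonzero and possibly repeated $\rho_j$, is a generalized power sum with roots
among the $\rho_j$.

\begin{theorem}[Skolem--Mahler--Lech \cite{Sk,Ma,Le}]
\label{thm.SML}
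Over a field of characteristic zero, a generalized power sum with infinitely
many zeros vanishes on an infinite arithmetic progression.
\end{theorem}

Call $u$ {\em non-degenerate} if no ratio of two distinct roots is a root of
unity. Then {\em a nonzero non-degenerate generalized power sum has finitely
many zeros}. Indeed, for $a\geq1$ the sum
$u_{am+b}=\sum_jR_j(am+b)\rho_j^b\,(\rho_j^a)^m$ again has distinct roots, so
it cannot vanish for all $m$.

\subsection{The choice of the period}
\label{sub.period}

Let $Pf=0$, with $P$ as in \eqref{eq.P}. For
$h=\gamma n^2+\eta n+\theta\in\BQ[n]$, the sequence $q^{-h(n)}f_n$ is
annihilated by
$$
P_h=\sum_{i\in I}q^{\gamma i^2+\eta i}a_i(M)M^{2\gamma i}L^i,
\qquad\text{and}\qquad
\ini(P_h)=\sum_{i\in I_\gamma}\alpha_iq^{\gamma i^2}(q^\eta L)^i,
$$
where $I_\gamma$ is the set of $i\in I$ which minimize $m_i+2\gamma i$. Thus
$\Lambda(P_h)$ depends only on $\gamma$. For all but finitely many $\gamma$
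the set $I_\gamma$ has one element, and then $\Lambda(P_h)\subset\{0\}$.
Therefore
$$
\Lambda=\bigcup_h\Lambda(P_h)\setminus\{0\}
$$
is finite. Choose $p\geq1$ such that $(\mu/\nu)^p=1$ whenever
$\mu,\nu\in\Lambda$ and $\mu/\nu$ is a root of unity. Then every generalized
power sum with roots in $\{\mu^p\mid\mu\in\Lambda\}$ is non-degenerate.

\subsection{Proof of Theorem \ref{thm.main}}

Fix a residue class $C=b+p\BN$ on which $f$ is not eventually zero. By
Theorem \ref{thm.elim}, $f$ is annihilated by an operator of the form
\eqref{eq.elim}. Replacing $L^p$ by $L$ and $M^s$ by $q^{bs}M^{ps}$ in it
gives a nonzero operator which annihilates $(f_{b+pm})_{m\geq0}$. By Theorem
\ref{thm.touch}, there is $h\in\BQ[n]$ of degree at most $2$ such that
$\delta(f_n)\geq h(n)$ for all large $n\in C$, with equality infinitely
often.

Put $g_n=q^{-h(n)}f_n$ for all $n\geq0$, and let $c_n$ be the coefficient of
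$q^0$ in $g_n$. Then $\delta(g_n)\geq0$ for all large $n\in C$, and
$c_n\neq0$ for infinitely many $n\in C$.

Now apply Theorem \ref{thm.elim} to $P_h$. It gives $\lambda_j\in K$ with
$\lt(\lambda_j)\in\Lambda\cup\{0\}$ and polynomials $\beta_s$ such that
$$
\Bigl(\prod_j(L^p-\lambda_j^p)\,g\Bigr)_n
=-\sum_{s>0}q^{sn}\bigl(\beta_s(L^p)\,g\bigr)_n .
$$
For $n\in C$, only values of $g$ on $C$ occur here. So the degree of the
right side tends to infinity as $n\to\infty$ in $C$. This remains true after
we divide the equation by $-\lambda_j^p$ for each $j$ with
$\delta(\lambda_j)<0$, which turns the corresponding factor into
$1-\lambda_j^{-p}L^p$. All factors now have coefficients of nonnegative
degree, so for large $n\in C$ we may set $q=0$. The $j$th factor becomes $1$,
$L^p-\lt(\lambda_j)^p$ or $L^p$, according as $\delta(\lambda_j)$ is
negative, zero or positive. The factors $L^p$ only shift the index, and we
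conclude that
\begin{equation}
\label{eq.c}
\Bigl(\prod_{j:\ \delta(\lambda_j)=0}
\bigl(L^p-\lt(\lambda_j)^p\bigr)\,c\Bigr)_n=0
\qquad\text{for all large }n\in C.
\end{equation}

Hence $c_{b+pm}$ agrees for large $m$ with a generalized power sum whose
roots lie in $\{\mu^p\mid\mu\in\Lambda\}$. This sum is nonzero and
non-degenerate, so it has finitely many zeros. Consequently
$$
\delta(f_n)=h(n)\quad\text{and}\quad\lt(f_n)=c_n
\qquad\text{for all large }n\in C,
$$
which proves (a).

For (b), multiply the operators in \eqref{eq.c} over all classes $C$ on which
$f$ is not eventually zero. The product is a monic polynomial in $L^p$ over
$\overline{k}$ which annihilates $\lt(f_n)$ for all large $n$. Since
$\lt(f_n)\in k$, applying a $k$-linear projection $\overline{k}\to k$ to its
coefficients gives a monic recursion over $k$. \qed

\section{Complements}
\label{sec.compl}

\subsection{The period}

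The integer $p$ of Section \ref{sub.period} is computed from the lowest terms
$\alpha_iM^{m_i}$ of the coefficients of $P$. It therefore serves for all
solutions of \eqref{eq.rec} at once. If $\Lambda$ consists of roots of unity
and $p$ is a common multiple of their orders, then \eqref{eq.c} shows that
$\lt(f_n)$ is also eventually a polynomial on each class modulo $p$.

\subsection{Comparison with WKB series}

Working with the given sequence also removes a question of convergence. For
the operator $(L-1)(L-M)$, the solution with constant term $1$ in power
series of $u=q^n$ is
$$
F(u)=\sum_{j\geq0}q^{-j(j+1)/2}u^j,
$$
as one sees from $F(qu)-uF(u)=1$. This series diverges at $u=q^n$ for every
$n$, and its coefficients violate the linear lower bound on degrees required
of a WKB series in \cite[Sec.~1.4]{Ga1}. For such operators, a proof by WKB
series needs a further argument relating formal solutions to actual
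sequences. No such step arises above.

\end{document}
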